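\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\dist}{{\operatorname{dist}}}
\newcommand{\disc}{{\operatorname{disc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\keywords{Riesz energy, Spherical cap discrepancy, Smoothing inequality.}

\begin{document}

\title[Discrepancy of Riesz energy minimizers]
{A short proof of discrepancy bounds for Riesz energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the bounds of Marzo and Mas for the spherical cap discrepancy of the minimizers of the Riesz $s$-energy in $\sph^d$, $0\le s<d$. These include Wolff's bound for the logarithmic energy in $\sph^2$. The energy and the indicator function of a cap are both decomposed by means of the dilates of one bump function in $\R^{d+1}$, and the Cauchy--Schwarz inequality links the two decompositions. No spherical harmonics, Sobolev spaces or separation estimates are needed. The resulting exponent is the known one for $s=d-2$ and is larger than that of Marzo and Mas for every other $s$.
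\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\ge2$ and $0\le s<d$. For $t>0$ put $R_s(t)=t^{-s}$ if $s>0$, and $R_0(t)=-\log t$. A set $X_N=\{x_1,\dots,x_N\}$ of $N\ge2$ points of the unit sphere $\sph^d\subset\R^{d+1}$ has Riesz $s$-energy
\[
E_s(X_N)=\sum_{i\ne j}R_s(|x_i-x_j|),
\]
and we call it a minimizer if no other $N$ point subset of $\sph^d$ has smaller energy. As $N$ grows, minimizers equidistribute with respect to the normalized surface measure $\sigma$; see \cite{BHS19} for this and for general background. The rate is usually measured by the spherical cap discrepancy
\[
\disc(X_N)=\sup_D\Big|\frac{\#(X_N\cap D)}{N}-\sigma(D)\Big|,
\]
where $D$ ranges over the intersections of $\sph^d$ with half-spaces.

The first rates concerned the harmonic case $s=d-1$. There Kleiner \cite{Kle64} obtained $O(N^{-\frac1{3d}})$, Sj\"ogren \cite{Sjo73} obtained $O(N^{-\frac1{2d}})$, and G\"otz \cite{Got00} reached $O(N^{-\frac1d}\log N)$, which is within a logarithm of a conjecture of Korevaar. For general $s$, Brauchart \cite{Bra05,Bra08} proved the bound $O(N^{-\frac{d-s}{d(d-s+2)}})$. An unpublished manuscript of Wolff, described in \cite{MM21}, gives $O(N^{-1/3})$ for $d=2$ and $s=0$. Marzo and Mas \cite[Theorem 1.1]{MM21} extended Wolff's method and showed that minimizers satisfy
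\begin{equation}\label{eq:MM}
\disc(X_N)\lesssim
\begin{cases}
N^{-\frac{2}{d(d-s+1)}},&0\le s\le d-2,\\[2pt]
N^{-\frac{2(d-s)}{d(d-s+4)}},&d-2<s<d.
\end{cases}
\end{equation}
Their proof passes through a Sobolev norm of negative order. It uses the eigenvalues of the Riesz kernel, Green identities on the sphere, the separation of minimizers when $s\ge d-2$, superharmonicity when $s<d-2$, the asymptotics of the minimal energy, and interpolation between Sobolev spaces.

The purpose of this note is to prove \eqref{eq:MM} without these tools. The only result we quote is the existence of partitions of the sphere into pieces of equal area and small diameter. The shorter argument also gives more.

\begin{theorem}\label{thm:main}
Let $d\ge 2$ and $0\le s<d$. Every $N$ point minimizer $X_N$ of the Riesz $s$-energy in $\sph^d$ satisfies
\begin{equation}\label{eq:main}
\disc(X_N)\lesssim
\begin{cases}
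N^{-\frac{d-s}{d(d-s+1)}},&0\le s<d-1,\\[2pt]
N^{-\frac1{2d}}\sqrt{\log N},&s=d-1,\\[2pt]
N^{-\frac{d-s}{2d}},&d-1<s<d,
\end{cases}
\end{equation}
with a constant that depends only on $d$ and $s$. In particular, \eqref{eq:MM} holds.
\end{theorem}

The bounds \eqref{eq:main} and \eqref{eq:MM} agree for $s=d-2$, and \eqref{eq:main} is the stronger one for all other $s$. It also improves on Brauchart's bound in the whole range. For $s=d-1$ it is weaker than the results of Sj\"ogren and G\"otz. As in \cite{MM21}, caps may be replaced by regular sets; see Remark \ref{rem:regular}.

\subsection{Mollification and multiscale discrepancy}

Fix a smooth radial function $\varphi\ge0$ on $\R^{d+1}$ which is supported in the unit ball and has integral $1$. For $r>0$ let $\varphi_r(z)=r^{-d-1}\varphi(z/r)$.

\begin{definition}
Given $X_N\subset\sph^d$, let $\mu=\frac1N\sum_{j}\delta_{x_j}$ and $\nu=\mu-\sigma$. The discrepancy of $X_N$ at scale $r$ is the function
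\[
u_r(z)=\int_{\sph^d}\varphi_r(z-x)\,d\nu(x),\qquad z\in\R^{d+1}.
\]
\end{definition}

The next estimate takes the place of the bound for the Sobolev discrepancy in \cite{MM21}.

\begin{theorem}\label{thm:scales}
If $X_N$ is a minimizer of the Riesz $s$-energy, $0\le s<d$, and $\delta=N^{-1/d}$, then
\[
\int_\delta^\infty r^{d-s}\,\|u_r\|_2^2\,dr\lesssim \delta^{d-s}.
\]
\end{theorem}

Theorem \ref{thm:main} follows from it and from the inequality
\[
\disc(X_N)\lesssim\epsilon+\int_\epsilon^2\|u_r\|_2\,dr,\qquad 0<\epsilon\le1,
\]
which holds for every point set (Proposition \ref{prop:smoothing}).

\begin{remark}
Several of the ideas come from earlier work. Writing a Riesz kernel as a superposition of self-convolutions is due to Fefferman and de la Llave \cite{FL86}; see also Hainzl and Seiringer \cite{HS02}. Hess-Childs, Rosenzweig and Serfaty \cite{HRS25} cut off the small scales of such a representation to obtain sharp lower bounds and coercivity for modulated energies in Euclidean space. The proof of Theorem \ref{thm:scales} is that truncation argument, applied to a measure carried by the sphere. Positive definite minorants of the kernel were used on the sphere by Wagner \cite{Wag90} and Brauchart \cite{Bra08}. The plan of deriving an $L^2$ estimate from the energy and testing it against smoothed caps is that of Wolff and of Marzo and Mas. What we add is Proposition \ref{prop:smoothing}, an inequality of Erd\H os--Tur\'an type obtained from a form of Calder\'on's reproducing formula. It is stated in terms of the very norms that the truncated energy controls, and this is why no spectral analysis is required.
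\end{remark}

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, $s$ and the fixed function $\varphi$. Convolutions, volumes $|\cdot|$ and norms $\|\cdot\|_p$ refer to Lebesgue measure in $\R^{d+1}$. Throughout, $\delta=N^{-1/d}$. For a function $F$ of one variable and a measure $\lambda$ on $\sph^d$ we put
\[
I(F,\lambda)=\iint F(|x-y|)\,d\lambda(x)\,d\lambda(y).
\]
For all $e\in\sph^d$, $h\in\R$ and $r>0$ we have
\begin{equation}\label{eq:areas}
\sigma(\{x:|x-e|\le r\})\lesssim r^d,\qquad
\sigma(\{x:|x\cdot e-h|\le r\})\lesssim r.
\end{equation}
The first bound shows that $I(R_s,\sigma)$ is finite. The second holds because, under $\sigma$, the variable $t=x\cdot e$ has the bounded density $c_d(1-t^2)^{\frac{d-2}2}$ on $[-1,1]$.

\subsection{Structure of the article}

Section \ref{s2} contains two preliminary lemmas on the kernel and the energy. They are used in Section \ref{s3} to prove Theorem \ref{thm:scales}. In Section \ref{s4} we prove the smoothing inequality and deduce Theorem \ref{thm:main}.

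\section{Preliminaries on the Riesz kernel}\label{s2}

Since $\varphi*\varphi$ is radial, we can define $k$ on $[0,\infty)$ by
\[
(\varphi*\varphi)(z)=\|\varphi\|_2^2\;k(|z|).
\]
The function $k$ is Lipschitz, $0\le k\le1$, $k(0)=1$, and $k$ vanishes on $[2,\infty)$. Let $\chi$ be the indicator function of $(1,\infty)$.

\begin{lemma}\label{lem:kernel}
There are constants $a\in\R$ and $b>0$, with $b=1$ if $s=0$, such that
\[
\int_0^\infty\big(k(t/r)-\chi(r)\big)\frac{dr}{r^{s+1}}=a+b\,R_s(t)\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
The integral converges absolutely, because $k(t/r)=0$ for $r\le t/2$ and $|k(t/r)-1|\lesssim t/r$. Substitute $r=t\rho$. If $s>0$ we obtain
\[
t^{-s}\int_0^\infty k(1/\rho)\frac{d\rho}{\rho^{s+1}}-\frac1s.
\]
If $s=0$ we obtain
\[
\int_0^\infty\big(k(1/\rho)-\chi(\rho)\big)\frac{d\rho}{\rho}
+\int_0^\infty\big(\chi(\rho)-\chi(t\rho)\big)\frac{d\rho}{\rho},
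\]
and the last integral equals $-\log t$.
\end{proof}

Minimality enters only through the following standard bound, see \cite{RSZ94,BHS19}. We include its proof.

\begin{lemma}\label{lem:upper}
There is $C_0>0$, depending only on $d$, such that every minimizer satisfies
\[
E_s(X_N)\le N^2I(R_s,\sigma)-N R_s(C_0\delta).
\]
\end{lemma}

\begin{proof}
For every $N$, the sphere can be partitioned into measurable sets $P_1,\dots,P_N$ with $\sigma(P_j)=1/N$ and diameter at most $C_0N^{-1/d}$, where $C_0$ depends only on $d$; see \cite{Leo09}. Choose one point uniformly at random from each $P_j$, independently. The expected energy of these points is
\[
N^2I(R_s,\sigma)-N^2\sum_{j=1}^N\int_{P_j}\int_{P_j}R_s(|x-y|)\,d\sigma(x)\,d\sigma(y),
\]
and it is at least $E_s(X_N)$. As $R_s$ is decreasing, each double integral is at least $N^{-2}R_s(C_0\delta)$.
\end{proof}

\section{Estimate of the multiscale discrepancy}\label{s3}

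\begin{proof}[Proof of Theorem \ref{thm:scales}]
Split the integral in Lemma \ref{lem:kernel} into large and small scales:
\[
L(t)=\int_\delta^\infty\big(k(t/r)-\chi(r)\big)\frac{dr}{r^{s+1}},\qquad
S(t)=\int_0^\delta k(t/r)\frac{dr}{r^{s+1}}.
\]
Since $\delta\le1$, we have $L+S=a+bR_s$ on $(0,\infty)$. Moreover $S\ge0$, and $L$ is defined and bounded on $[0,2]$, with $L(0)=\int_\delta^1r^{-s-1}\,dr$.

Expanding the square and using $\nu(\sph^d)=0$, we find
\begin{align*}
\|u_r\|_2^2&=\iint(\varphi_r*\varphi_r)(x-y)\,d\nu(x)\,d\nu(y)\\
&=\frac{\|\varphi\|_2^2}{r^{d+1}}\iint\big(k(|x-y|/r)-\chi(r)\big)\,d\nu(x)\,d\nu(y).
\end{align*}
The last integrand is $O(1/r)$, so Fubini's theorem gives
\begin{equation}\label{eq:identity}
\frac{1}{\|\varphi\|_2^{2}}\int_\delta^\infty r^{d-s}\|u_r\|_2^2\,dr=I(L,\nu)=I(L,\mu)-I(L,\sigma).
\end{equation}
The second equality holds because $\int L(|x-y|)\,d\sigma(y)$ does not depend on $x\in\sph^d$.

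In $I(L,\mu)$ we separate the diagonal terms, and for the others we use $L\le a+bR_s$ and Lemma \ref{lem:upper}:
\begin{align*}
I(L,\mu)&\le\frac{L(0)}N+a\Big(1-\frac1N\Big)+b\,\frac{E_s(X_N)}{N^2}\\
&\le a+b\,I(R_s,\sigma)+\frac{L(0)-a-bR_s(C_0\delta)}{N}.
\end{align*}
Since $a+b\,I(R_s,\sigma)=I(L,\sigma)+I(S,\sigma)$, it follows that
\begin{equation}\label{eq:two}
I(L,\mu)-I(L,\sigma)\le I(S,\sigma)+\frac{L(0)-a-bR_s(C_0\delta)}{N}.
\end{equation}
As $k(|x-y|/r)\le1$ vanishes for $|x-y|\ge2r$, the first bound in \eqref{eq:areas} yields
\[
I(S,\sigma)\lesssim\int_0^\delta r^d\,\frac{dr}{r^{s+1}}\lesssim\delta^{d-s}.
\]
If $s>0$, the numerator in \eqref{eq:two} is at most $\delta^{-s}/s+|a|$. If $s=0$, then $L(0)=-\log\delta$ and $b=1$, so it equals $\log C_0-a$. In both cases it is $\lesssim\delta^{-s}$. Since $1/N=\delta^d$, the theorem follows from \eqref{eq:identity} and \eqref{eq:two}.
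\end{proof}

\section{From the multiscale discrepancy to the spherical cap discrepancy}\label{s4}

A cap is the trace on $\sph^d$ of a half-space. We mollify the half-space twice, so that one mollifier can be moved onto $\nu$, and we differentiate with respect to the scale. The derivative involves only the points near both the sphere and the boundary hyperplane, and these occupy a small volume.

\begin{proposition}\label{prop:smoothing}
For every $N$ point set $X_N\subset\sph^d$ and every $0<\epsilon\le1$,
\[
\disc(X_N)\lesssim\epsilon+\int_\epsilon^2\|u_r\|_2\,dr.
\]
\end{proposition}

\begin{proof}
Fix $e\in\sph^d$. For $h\in\R$ let $g_h$ be the indicator function of the half-space $\{z\in\R^{d+1}:z\cdot e>h\}$, and put
\[
m_h(r)=\int_{\sph^d} g_h*\varphi_r*\varphi_r\,d\nu=\int_{\R^{d+1}}(g_h*\varphi_r)\,u_r\,dz .
\]
We first show that, uniformly in $e$ and $h$,
\begin{equation}\label{eq:claim}
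|m_h(r)|+|m_h'(r)|\lesssim\|u_r\|_2\qquad\text{for }0<r\le2.
\end{equation}
The function $u_r$ vanishes outside the shell $\{z:||z|-1|\le r\}$, which has bounded volume. Hence $|m_h(r)|\le\|u_r\|_1\lesssim\|u_r\|_2$.

For the derivative, note that $\partial_r\varphi_r=-\psi_r/r$, where $\psi(z)=\operatorname{div}(z\varphi(z))$ and $\psi_r(z)=r^{-d-1}\psi(z/r)$. Thus $\partial_r(\varphi_r*\varphi_r)=-\frac2r\,\psi_r*\varphi_r$, and
\[
m_h'(r)=-\frac2r\int_{\R^{d+1}}(g_h*\psi_r)\,u_r\,dz.
\]
The function $\psi$ is supported in the unit ball and has integral zero. So $g_h*\psi_r$ is bounded by $\|\psi\|_1$ and vanishes where $|z\cdot e-h|>r$. The integrand therefore vanishes outside
\[
T_r=\{z\in\R^{d+1}:\ ||z|-1|\le r,\ |z\cdot e-h|\le r\}.
\]
Write $z\in T_r$ as $z=\rho x$ with $\rho\ge0$ and $x\in\sph^d$. Then $\rho\le3$, $|\rho-1|\le r$ and $|x\cdot e-h|\le2r$. Polar coordinates and the second bound in \eqref{eq:areas} give $|T_r|\lesssim r^2$. By the Cauchy--Schwarz inequality,
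\[
|m_h'(r)|\lesssim r^{-1}|T_r|^{1/2}\|u_r\|_2\lesssim\|u_r\|_2,
\]
which proves \eqref{eq:claim}.

For each $\tau\in[1,2]$ we have $|m_h(\epsilon)|\le|m_h(\tau)|+\int_\epsilon^2|m_h'(r)|\,dr$. Averaging over $\tau$ and using \eqref{eq:claim}, we get
\begin{equation}\label{eq:smooth}
|m_h(\epsilon)|\lesssim\int_\epsilon^2\|u_r\|_2\,dr\qquad\text{for all }h\in\R.
\end{equation}

Now let $D=\{x\in\sph^d:x\cdot e>h\}$ and $f^\pm=g_{h\mp2\epsilon}*\varphi_\epsilon*\varphi_\epsilon$. Since $\varphi_\epsilon*\varphi_\epsilon$ is a probability density supported in the ball of radius $2\epsilon$,
\[
g_{h+4\epsilon}\le f^-\le g_h\le f^+\le g_{h-4\epsilon}.
\]
In particular $\int(f^+-f^-)\,d\sigma\le C\epsilon$ by \eqref{eq:areas}. As $\mu$ and $\sigma$ are positive measures,
\begin{align*}
\nu(D)&\le\int f^+\,d\mu-\int f^-\,d\sigma\le m_{h-2\epsilon}(\epsilon)+C\epsilon,\\
\nu(D)&\ge\int f^-\,d\mu-\int f^+\,d\sigma\ge m_{h+2\epsilon}(\epsilon)-C\epsilon.
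\end{align*}
Together with \eqref{eq:smooth}, this bounds $|\nu(D)|$ for open caps. Closed caps are their complements, and $\nu(\sph^d)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\alpha=d-s$ and let $\delta\le\epsilon\le1$. By Proposition \ref{prop:smoothing}, the Cauchy--Schwarz inequality and Theorem \ref{thm:scales},
\[
\disc(X_N)\lesssim\epsilon+\delta^{\alpha/2}\Big(\int_\epsilon^2\frac{dr}{r^{\alpha}}\Big)^{1/2}.
\]
If $\alpha>1$, the right hand side is $\lesssim\epsilon+\delta^{\alpha/2}\epsilon^{(1-\alpha)/2}$, and the choice $\epsilon=\delta^{\alpha/(\alpha+1)}$ gives the bound $\delta^{\alpha/(\alpha+1)}$. If $\alpha\le1$ we take $\epsilon=\delta$. This gives $\delta^{1/2}\sqrt{\log(2/\delta)}$ for $\alpha=1$ and $\delta^{\alpha/2}$ for $\alpha<1$. Since $\delta=N^{-1/d}$, we have proved \eqref{eq:main}.

Finally, \eqref{eq:MM} follows by comparing the exponents of $\delta$:
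\begin{gather*}
\frac{\alpha}{\alpha+1}\ge\frac2{\alpha+1}\quad\text{if }\alpha\ge2,\qquad\quad
\frac{\alpha}{\alpha+1}>\frac{2\alpha}{\alpha+4}\quad\text{if }1<\alpha<2,\\
\frac\alpha2>\frac{2\alpha}{\alpha+4}\quad\text{if }0<\alpha\le1.
\end{gather*}
For $\alpha=1$, the strict inequality absorbs the logarithm.
\end{proof}

\begin{remark}\label{rem:regular}
For a Borel set $A\subset\sph^d$, let $\partial_tA$ be the set of points of $\sph^d$ at distance at most $t$ from both $A$ and $\sph^d\setminus A$. Suppose that $A$ is $K$-regular, that is, $\sigma(\partial_tA)\le Kt$ for all $t>0$ (compare \cite{Sjo73}). Then $|\nu(A)|$ obeys the bound in Proposition \ref{prop:smoothing}, and hence \eqref{eq:main} for minimizers, with constants that also depend on $K$.

To see this, replace $g_{h\mp2\epsilon}$ in the proof by the indicator functions $g^\pm$ of the cones with vertex $0$ over
\[
A^+=\{x\in\sph^d:\dist(x,A)\le4\epsilon\},\quad
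A^-=\{x\in\sph^d:\dist(x,\sph^d\setminus A)>4\epsilon\}.
\]
For $x\in\sph^d$ and $z\ne0$ we have $|z/|z|-x|\le2|z-x|$. Hence, on the sphere, the indicator function of $A$ lies between $f^-$ and $f^+$, and $f^+-f^-$ vanishes outside $\partial_{8\epsilon}A$. For the same reason, if $\epsilon\le r\le2$, $|\rho-1|\le r$ and $(g^\pm*\psi_r)(\rho x)\neq0$, then $x\in\partial_{8r}A$. So the set that replaces $T_r$ has volume $\lesssim Kr^2$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
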